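\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tow}[1]{\exp^{(#1)}}
\newcommand{\V}{\mathcal V}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{(#1)}\ }

\title{Optimal Kernels for MSO Properties of Trees of Fixed Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider rooted trees of height at most $h\ge2$ with $t$ labels, and MSO
sentences with $q$ element quantifiers and $s$ set quantifiers. Gajarsk\'y and
Hlin\v en\'y showed that every such tree has an equivalent subtree whose size is
at most a tower of $h$ exponentials topped by $O(2^h(t+q+s)(q+s))$. We lower the
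top to $t+s+\log\log q+5$, and prove that its optimal value is
$t+s+\log\log q+o(1)$ as $q\to\infty$, uniformly for $3\le h\le q/4$. When
element quantifiers are scarce, we determine the top up to an additive constant,
apart from a loss of $\log\log h$ for $q$ close to $2h$. This holds until the
tower stops growing, at height about $s+q/2$. All lower bounds are unconditional.
\end{abstract}

\section{Introduction}

Courcelle's theorem \cite{Cou} decides every property expressible in monadic
second-order (MSO) logic in linear time on graphs of bounded tree-width. The
dependence on the formula is non-elementary, and by Frick and Grohe \cite{FG}
this cannot be avoided even on trees, unless P${}={}$NP. It is therefore natural
to ask how the cost depends on the formula on trees of restricted shape.

Gajarsk\'y and Hlin\v en\'y \cite{GH} studied trees of height at most $h$ with
$t$ labels. They proved that such a tree has a subtree, the \emph{kernel}, which
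satisfies the same sentences with $q$ element and $s$ set quantifiers, and which
has at most
\begin{equation}\label{eq:GH}
 \tow h\big((2^{h+5}-12)(t+q+s)(q+s)\big)
\end{equation}
nodes. Here $\tow h$ is the $h$-fold exponential. Their theorem underlies the
elementary model checking algorithms for bounded tree-depth and shrub-depth
\cite{GH,shrub}.

Sankaran \cite{San} later derived a bound of the same form in terms of
quantifier rank, using a composition theorem of Elberfeld, Grohe and Tantau
\cite{EGT}. Related counting arguments give elementary translations from MSO to
first-order (FO) logic on bounded tree-depth \cite{EEH}, kernels for vertex
integrity \cite{LM}, and kernels for FO with a bounded number of variables
\cite{Jed}. On the negative side, Lampis \cite{Lam14} showed that model checking
on these trees needs $h+1$ levels of exponentiation under the Exponential Time
Hypothesis. This leaves open what stands at the top of the tower \eqref{eq:GH},
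and how many quantifiers are needed for it to reach its full height.

Our main result (Theorem~\ref{thm:main}) addresses both questions. For
$3\le h\le q/4$, the optimal kernel size is
\[
 \tow h\big(t+s+\log\log q+o(1)\big)\qquad(q\to\infty).
\]
Thus a set quantifier costs as much as a label, element quantifiers enter two
exponentials lower, and the factor $2^h$ in \eqref{eq:GH} disappears. The kernel
is obtained in linear time by the reduction rule of \cite{GH}, with smaller
thresholds. The lower bound comes from a single satisfiable sentence with no
smaller tree model. It therefore applies even to kernels which depend on the
sentence and are not subtrees.

For smaller $q$ we find that each level of the tower has to be paid for, either
by one set quantifier or by \emph{two} element quantifiers. If $q<2h$, then about
$h-q/2$ set quantifiers are spent in this way and are missing from the top. Once
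$h$ exceeds $s+q/2$, the number of children needed in a kernel has a bound
independent of $h$.

We also treat counting MSO (Theorem~\ref{thm:cmso}), and draw consequences for
model checking, for shrub-depth and for the number of MSO types
(Section~\ref{sec:cons}).

\section{Preliminaries}

Logarithms are binary. For real $x$ let $\tow0(x)=x$ and
$\tow{i+1}(x)=2^{\tow i(x)}$. Induction on $i$ gives
\begin{equation}\label{eq:prod}
 \tow i(x)\cdot\tow i(y)\le\tow i(x+y)\qquad(i\ge1,\ x,y\ge1).
\end{equation}
All constants hidden in $O(\cdot)$ are absolute.

Trees are finite, rooted and unordered, and a single node has height $0$. We
write $|T|$ for the number of nodes of $T$. A \emph{subtree} contains the root
and is closed under taking parents. A \emph{limb} of a node consists of one of
its children together with all descendants of that child. In a
\emph{$t$-labelled} tree each node carries a subset of $t$ labels, called its
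\emph{colour}. An \emph{expansion} of a tree adds new labels to it.

MSO formulas are built from the atoms $x=y$, $\mathrm{parent}(x,y)$, $x\in X$ and
$L(x)$ for labels $L$, by means of $\neg,\wedge,\vee,\to$ and quantifiers over
elements and sets. A \emph{$(q,s)$-sentence} has at most $q$ element quantifiers
and at most $s$ set quantifiers. It has a prenex form with the same numbers of
quantifiers. More generally, a formula has \emph{rank $(q,s)$} if these two
bounds hold along every chain of nested quantifiers.

\begin{defi}[Kernel]
A \emph{$(q,s)$-kernel} of $T$ is a subtree satisfying the same $(q,s)$-sentences
as $T$. Let $K(h,t,q,s)$ be the least $K$ such that every $t$-labelled tree of
height at most $h$ has a $(q,s)$-kernel with at most $K$ nodes.
\end{defi}

We write $A+B$ for the disjoint union of forests, and $aU$ for $a$ copies of $U$.
A \emph{context} $C$ is a labelled tree with a distinguished node. The tree
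$C[A]$ arises by attaching the roots of the forest $A$ as new children of that
node.

\begin{defi}[Interchangeable forests]
Fix $q$. We write $A\approx_s B$ if
\[
 C[A]\models\psi(\bar v)\iff C[B]\models\psi(\bar v)
\]
for all contexts $C$, all tuples $\bar v$ of nodes of $C$, and all formulas
$\psi(\bar x)$ of rank $(q,s)$ without free set variables. We write $A\sim_s B$
if this holds for those of these formulas which are prenex and have at most $q$
element variables, free and bound together. In each case we call the formulas
considered \emph{admissible}.
\end{defi}

The relation $\approx_s$ refines $\sim_s$. Both are congruences: if $A$ and $B$
are related, then so are $A+D$ and $B+D$, and so are $C[A]$ and $C[B]$. Indeed,
the added part can be regarded as a part of the context.

\section{The Size of Kernels}

We now state the full result.

\begin{thm}\label{thm:main}
There is an absolute integer constant $c$ with the following property. Let
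$h\ge2$, $q\ge3$ and $t,s\ge0$, and put
\[
 K=K(h,t,q,s),\quad M=2^{t+s},\quad \lambda=s+\lceil q/2\rceil,\quad
 d=\max(0,\,h-\lceil q/2\rceil).
\]
\begin{enumerate}[label=\textbf{\alph*)}]
\item We have $K\le\tow h(t+s+\log\log q+5)$. A kernel of this size, which even
preserves all sentences of rank $(q,s)$, can be computed in linear time.
\item If $h\ge3$ and $q\ge3h+c$, then
\[
 \tow{h-2}\big((q/c)^M\log q\big)\ \le\ K\ \le\ \tow{h-2}\big((144q)^M\log q\big).
\]
In particular, $K=\tow h(t+s+\log\log q+o(1))$ as $q\to\infty$, uniformly in this
range.
\item If $h\le\lambda-c$, then
\[
 K=\tow h\big(t+s-d+\log(d+\log q)+\varepsilon\big),
\]
where $-\log\log h-O(1)\le\varepsilon\le O(1)$. If moreover $|q-2h|\ge\sqrt h$,
then $|\varepsilon|=O(1)$.
\item Every $t$-labelled tree has a $(q,s)$-kernel in which each node has at most
$\tow{\lambda+2}((t+s+q)^4)$ children. If $h\ge\lambda-c\ge2$, then for some tree
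of height at most $h$, every $(q,s)$-kernel has a node with at least
$\tow{\lambda-c}(t)$ children.
\end{enumerate}
\end{thm}

The proof has three parts.
\begin{enumerate}[label=(\Roman*)]
\item We eliminate quantifiers one at a time, as in \cite{GH}, with two changes.
The witness of an element quantifier is moved into the context, so it creates no
labels. After a set quantifier, the relabelled limbs are reduced again with
respect to the quantifiers that remain.
\item We show that any quantifier and an element quantifier following it cost
only one exponential together. This gives the upper bounds in c) and d).
\item In Section~\ref{sec:lower} we construct sentences which force large trees
at the same cost in quantifiers.
\end{enumerate}

\subsection{Reduction with smaller thresholds}

Fix $q\ge2$. The pigeonhole step in the next lemma is familiar from
\cite{EGT,GH,LM}. For a single node it gives the threshold $q2^s$ of Lampis
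\cite{Lam12}.

\begin{lem}\label{lem:thr}
Let $\equiv$ stand for $\approx$ or for $\sim$, and let $U$ be a labelled tree.
Suppose that for $j=1,\dots,s$ and every expansion $U'$ of $U$ by $j-1$ labels,
the expansions of $U'$ by one more label meet at most $n_j$ classes of
$\equiv_{s-j}$. Then $aU\equiv_s bU$ for all $a,b\ge q\,n_1\cdots n_s$.
\end{lem}

\begin{proof}
Put $\pi_j=n_{j+1}\cdots n_s$. We prove the following claim by induction on
$\psi$. Let $U'$ be an expansion of $U$ by $j$ labels, and let $\psi$ be
admissible for $\equiv_{s-j}$, with element quantifiers nested at most $p$ deep.
If $a,b\ge p\pi_j$, then $C[aU']$ and $C[bU']$ agree on $\psi(\bar v)$ for all
contexts $C$ and all $\bar v$ in $C$. The lemma is the case $j=0$, $p=q$.

Atoms and connectives are immediate, and universal quantifiers are dual to
existential ones. In the two remaining cases it suffices, by symmetry, to
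transfer truth from $a$ to $b$.

\step{Element quantifier}
Let $\psi=\exists x\,\psi'$. If the witness lies in $C$, apply the claim to
$\psi'$. If it lies in a copy of $U'$, move that copy into the context. The claim
again applies to $\psi'$, since $a-1,b-1\ge(p-1)\pi_j$.

\step{Set quantifier}
Let $\psi=\exists X\,\psi'$. We may assume $b=a\pm1$. Regard $X$ as a new label,
and let $U_1,\dots,U_n$ be expansions of $U'$ by $X$ which represent all the
classes of $\equiv_{s-j-1}$ that occur, where $n\le n_{j+1}$. Take a witness for
$X$ and replace each expanded copy of $U'$ by its representative. We obtain
\[
 C^+[a_1U_1+\dots+a_nU_n]\models\psi'(\bar v),\qquad a_1+\dots+a_n=a,
\]
for an expansion $C^+$ of $C$. Let $\rho=p\pi_{j+1}$. If $b=a+1$, then
$a\ge n\rho$, so some $a_i\ge\rho$. If $b=a-1$, then $a>n\rho$, so some
$a_i>\rho$. Apply the claim to $\psi'$ and $U_i$, with all other limbs placed in
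the context. It allows us to replace $a_i$ by $a_i+b-a$. The result is an
expansion of $C[bU']$ which satisfies $\psi'(\bar v)$.
\end{proof}

We define the thresholds for all $t,s$ simultaneously:
\begin{align*}
 N_{t,s}(0)&=2^t,& N_{t,s}(i+1)&=2^t\big(R_{t,s}(i)+1\big)^{N_{t,s}(i)},\\
 R_{t,s}(0)&=q2^s,& R_{t,s}(i)&=q\prod_{j=1}^sN_{t+j,s-j}(i)\quad(i\ge1).
\end{align*}
Given $t$ and $s$, a $t$-labelled tree is \emph{$0$-reduced} if it is a single
node. It is \emph{$(i+1)$-reduced} if the limbs of its root are $i$-reduced and
each isomorphism type occurs among them at most $R_{t,s}(i)$ times. Up to
isomorphism there are $N_{t,s}(i)$ trees which are $i$-reduced.

\begin{lem}\label{lem:red}
Every $t$-labelled tree $T$ of height at most $i$ has an $i$-reduced subtree
$T_0\approx_s T$ which satisfies the same sentences of rank $(q,s)$ as $T$.
\end{lem}

\begin{proof}
We use induction on $i$, for all $t,s$ at once. The case $i=0$ is trivial. Let
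$T=C[A]$ have height at most $i+1$, where $C$ is the root alone. Replace each
tree of $A$ by an equivalent $i$-reduced subtree. Lemma~\ref{lem:thr} applies to
these subtrees with $n_j=2$ if $i=0$, and with $n_j=N_{t+j,s-j}(i)$ if $i\ge1$,
by the induction hypothesis. So we may cut every multiplicity down to at most
$R_{t,s}(i)$. The resulting forest $A_0$ satisfies $A_0\approx_sA$, and
$T_0=C[A_0]$ is as required.
\end{proof}

\begin{lem}\label{lem:est}
Let $M=2^{t+s}$ and $\Lambda=2^t(s+\log q)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An $i$-reduced tree has at most $N_{t,s}(i)$ nodes, and
$N_{t,s}(i)\le\tow i(9\Lambda)$ for $i\ge1$.
\item An $h$-reduced tree has at most $\tow{h-1}(24M\log q)$ nodes if $h\ge2$,
and at most $\tow{h-2}((144q)^M\log q)$ nodes if $h\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $N=N_{t,s}(i)$ and $R=R_{t,s}(i)\ge2$. If $i$-reduced trees have at most
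$N$ nodes, then $(i+1)$-reduced trees have at most
\begin{equation}\label{eq:size}
 1+RN^2\le1+NR+\tbinom N2R^2\le(R+1)^N\le N_{t,s}(i+1)
\end{equation}
nodes. This proves the first part of (i).

For $i\ge1$ put $N_j(i)=N_{t+j,s-j}(i)\ge3$ and
\[
 P_i=(q+1)\prod_{j=0}^sN_j(i),\qquad S_i=1+\sum_{j=0}^sN_j(i),\qquad E_i=2\log P_i .
\]
Both $S_i$ and $E_i$ are at most $P_i$. Since
$2^{t+j}(R_{t+j,s-j}(i)+1)\le P_i$, we have $N_j(i+1)\le P_i^{N_j(i)}$. Hence
$P_{i+1}\le P_i^{S_i}$, and
\begin{equation}\label{eq:E}
 E_{i+1}\le S_iE_i\le P_i^2=2^{E_i}.
\end{equation}
For the initial values, let $u=s-j$. Then
\[
 N_j(1)=M2^{-u}(q2^u+1)^{M2^{-u}}\le(3q2^u)^{M2^{-u}}\le(3q)^M .
\]
As $\sum_{u\ge0}2^{-u}=\sum_{u\ge0}u2^{-u}=2$, we get
$P_1\le(q+1)(6q)^{2M}\le(6q)^{3M}$. Also $S_1\le(s+2)(3q)^M\le(6q)^M$. Therefore
\[
 E_1\le24M\log q,\qquad E_2\le S_1E_1\le(144q)^M\log q .
\]
By the leftmost bound in \eqref{eq:size}, an $h$-reduced tree has at most
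$P_{h-1}^2=2^{E_{h-1}}$ nodes. Iterating \eqref{eq:E} from $E_1$ or from $E_2$
proves (ii).

Finally, let $G_i=N_0(i)E_i$. Then $G_{i+1}\le P_i^{N_0(i)+2}\le2^{G_i}$, and
\[
 \log G_1\le2^t\log(3q2^s)+\log(24M\log q)\le3\Lambda+5+\Lambda\le9\Lambda .
\]
So $N_{t,s}(i)\le G_i\le\tow i(9\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,a) and of the upper bound in b)]
The size bounds follow from Lemmas~\ref{lem:red} and~\ref{lem:est}(ii). The
algorithm is that of \cite{GH}: run the linear-time tree isomorphism algorithm
bottom-up, and discard surplus copies of limbs on each level. The thresholds need
only be computed up to the value $|T|$. This cost is negligible, since nothing is
discarded unless $s\le\log|T|$, and the numbers $N_j(i)$ exceed $|T|$ after
$O(\log^*|T|)$ levels.
\end{proof}

\subsection{Sentences with few element quantifiers}

The next bound does not depend on the height. Its proof uses covers by
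rectangles, a standard tool of communication complexity \cite{KN}.

\begin{lem}\label{lem:half}
Let $q\ge3$, $\sigma=t+s+q$ and $\lambda=s+\lceil q/2\rceil$. On $t$-labelled
forests, $\sim_s$ has at most $\tow{\lambda+2}(\sigma^4)$ classes.
\end{lem}

\begin{proof}
Let $\psi$ be a formula, possibly with free set variables. A \emph{split} assigns
each free element variable either to the forest or to the context. It determines
a Boolean matrix as follows. A row is indexed by a forest $A$, together with
values of its element variables and a subset of $A$ for each free set variable.
A column is indexed by a context $C$ with the analogous data. The entry is the
truth value of $\psi$ in $C[A]$, where each set variable denotes the union of its
two parts.

Let $w(\psi)$ be the largest number of distinct rows, or of distinct columns,
over all splits. A \emph{rectangle} is the product of a set of row indices and a
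set of column indices. Let $\chi(\psi)$ be the least number such that, for every
split, the set of $1$-entries is a union of at most $\chi(\psi)$ rectangles. A
matrix with $r$ distinct rows, or with $r$ distinct columns, needs at most $r$
rectangles. Conversely, a row or a column is determined by the rectangles it
meets. Thus
\[
 \chi(\psi)\le w(\psi)\le2^{\chi(\psi)},\qquad w(\neg\psi)=w(\psi).
\]

\step{Single quantifiers}
We claim that
\begin{equation}\label{eq:chi}
 \chi(\exists X\psi)\le\chi(\psi),\qquad \chi(\exists x\,\psi)\le2\chi(\psi),
 \qquad \chi(\forall x\,\psi)\le w(\psi)^2 .
\end{equation}
The first two bounds hold because forgetting a variable maps rectangles to
rectangles, and $x$ can lie on either side. For the third, write
$\forall x\,\psi$ as the conjunction of $\forall x{\in}A\;\psi$ and
$\forall x{\in}C\;\psi$. Quantifying over $A$ keeps equal columns equal, so the
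first conjunct has at most $w(\psi)$ distinct columns. Likewise the second has at
most $w(\psi)$ distinct rows. Each needs at most $w(\psi)$ rectangles, and an
intersection of rectangles is a rectangle.

\step{Blocks}
A \emph{block} is a single quantifier, or any quantifier followed by an element
quantifier. Let $\psi'$ arise by putting a block in front of $\psi$. After
negating if necessary, the block starts with $\exists$. Then \eqref{eq:chi} gives
$\chi(\psi')\le4w(\psi)^2$, and hence
\[
 16\,w(\psi')^2\le2^{16w(\psi)^2}.
\]
An initial run of $r$ element quantifiers can be cut into $\lceil r/2\rceil$
blocks. A set quantifier followed by $r$ element quantifiers can be cut into
$1+\lfloor r/2\rfloor$ blocks. So the prefix of an admissible formula consists of
at most $\lambda$ blocks.

\step{Counting}
For the quantifier-free part of an admissible formula, a row is determined by the
atoms true of the variables in the forest, and by which of these variables are
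roots. A column is determined similarly, with the distinguished node in place of
the roots. These are at most $2q^2+q(t+s+1)\le3\sigma^2$ bits. With
$w_0=2^{3\sigma^2}$ and $W=\tow\lambda(16w_0^2)$, every admissible $\psi$
therefore has $w(\psi)\le W$.

Up to equivalence and renaming of variables, there are at most
$5^\sigma2^{w_0}\le W$ admissible formulas, each given by a prefix and a Boolean
function of the atoms. The $\sim_s$-class of a forest is determined by its rows
for these formulas, with all free variables in the context. By \eqref{eq:prod},
the number of classes is at most
\[
 W^W\le2^{W^2}\le\tow{\lambda+1}(32w_0^2)=\tow{\lambda+2}(6\sigma^2+5)
 \le\tow{\lambda+2}(\sigma^4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}\,c) and d)]
\textbf{c)} Here $d\le s$. Put $\Gamma=2^{t+s-d}(d+\log q)$, and note that
$\log\sigma\le\Lambda\le\Gamma$. We have to show $K\le\tow{h-1}(O(\Gamma))$.

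Let $n_j$ be the number of $\sim_{s-j}$-classes of $(t+j)$-labelled trees of
height at most $h-1$. Start with the $h$-reduced kernel, and apply
Lemma~\ref{lem:thr} for $\sim$ to the limbs of its root. By
Lemma~\ref{lem:est}(i),
\begin{equation}\label{eq:root}
 K\le1+q\,n_1\cdots n_s\cdot\big(\tow{h-1}(9\Lambda)\big)^2 .
\end{equation}
Let $u=s-j$. For $u\ge d-3$, Lemmas~\ref{lem:red} and~\ref{lem:est}(i) give
\[
 n_j\le\tow{h-1}\big(9\cdot2^{t+s-u}(u+\log q)\big),
\]
and these arguments sum to $O(\Gamma)$ over $u\ge\max(0,d-3)$. For
$0\le u\le d-4$ we have $u+\lceil q/2\rceil+2\le h-2$, so Lemma~\ref{lem:half}
gives $n_j\le\tow{h-2}(\sigma^4)$. By \eqref{eq:prod}, the product of these
latter $n_j$ is at most $\tow{h-2}(\sigma^5)=\tow{h-1}(5\log\sigma)$. Applying
\eqref{eq:prod} to the factors of \eqref{eq:root} finishes the proof.

\textbf{d)} Suppose that a node has limbs $U_1,\dots,U_r$, where $r$ is at least
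the number of classes of $\sim_s$. Two of the $r+1$ forests $U_1+\dots+U_i$,
$0\le i\le r$, are then equivalent, and the limbs by which they differ can be
deleted. Repeat this as long as possible, and use Lemma~\ref{lem:half}.
\end{proof}

\subsection{Modular counting}

Counting MSO (CMSO) has additional atoms saying that $|X|\equiv a\pmod b$. If all
moduli divide $\mu$, then the top of the tower in \cite{GH} is quadratic in
$\mu$. We make it doubly logarithmic.

\begin{thm}\label{thm:cmso}
Let $h,q\ge2$. Every $t$-labelled tree of height at most $h$ has a subtree with
at most $\tow h(t+s+\log\log(q+\mu)+5)$ nodes which satisfies the same CMSO
sentences of rank $(q,s)$ with moduli dividing $\mu$.
\end{thm}

\begin{proof}
Define $\approx_s$ using such formulas, and allow counting atoms on labels too.
In the claim proved for Lemma~\ref{lem:thr}, assume instead that
$a\equiv b\pmod\mu$ and $a,b\ge(p+\mu)\pi_j-\mu$. The congruence settles the
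counting atoms, and the step for element quantifiers is unchanged. For a set
quantifier take $b=a\pm\mu$ and $\rho=(p+\mu)\pi_{j+1}-\mu$. If $b=a+\mu$, then
$a\ge n\rho$, so some $a_i\ge\rho$. If $b=a-\mu$, then $a\ge n(\rho+\mu)$, so
some $a_i\ge\rho+\mu$. The claim follows as before.

Deleting $\mu$ copies at a time thus brings any multiplicity below
$(q+\mu)n_1\cdots n_s$. Lemmas~\ref{lem:red} and~\ref{lem:est} now apply, with
$q+\mu$ in place of $q$ in the thresholds.
\end{proof}

\section{Sentences with Only Large Models}\label{sec:lower}

All lower bounds in Theorem~\ref{thm:main} come from one construction. It spends
$j$ set quantifiers on guessing colours, $p$ set quantifiers on descending the
tree, and $O(k)$ element quantifiers on counting.

\begin{prop}\label{prop:low}
There is an absolute integer constant $c_0$ with the following property. Let
$h,k\ge2$, $t,j\ge0$ and $0\le p\le h-2$, and put
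\[
 m=2^{t+j},\quad \ell=\max(k,2^{\lceil p/2\rceil}),\quad
 v_1=\ell^m,\quad v_2=k^{v_1},\quad v_{i+1}=2^{v_i}\ \ (i\ge2).
\]
There is a $\big(2(h-2-p)+c_0k,\ j+p\big)$-sentence over $t$ labels which holds
in some tree of height $h$, and which holds only in trees whose root has at least
$v_{h-1}$ children. If $k=2$ and $p=h-2$, it is equivalent to a
$(3,\,j+p+c_0)$-sentence.
\end{prop}

We use nested counters, which go back to Stockmeyer \cite{Sto}. Encodings of
large numbers by shallow trees appear in \cite{FG,DGKS,Lam14}, and Lokshtanov et
al.\ \cite{LPSXZ} compare such encodings with few quantifier alternations. Our
task is to make a single sequence of quantifiers serve all levels and all
conditions at once.

\subsection{Trees which encode counters}

We work with trees having $t+j$ labels, and hence $m$ colours. A node is
\emph{inner} if it is not a leaf. An inner node has \emph{level $1$} if all its
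children are leaves, has \emph{level $2$} if it has a child of level $1$, and is
\emph{high} otherwise. Its \emph{bit} records whether it has a leaf child. Let
\[
 \V_1=\{1,\dots,\ell\}^{m},\qquad \V_2=\{1,\dots,k\}^{\V_1},\qquad
 \V_{i+1}=\{0,1\}^{\V_i}\quad(i\ge2),
\]
so that $|\V_i|=v_i$. An \emph{increment} of a vector in $\V_1$ or $\V_2$ raises
one coordinate by one, cyclically. The first three conditions concern the two
lowest levels.
\begin{enumerate}[label=(A\arabic*)]
\item The root has at least two inner children. Every node of level $1$ has
between $1$ and $\ell$ children of each colour. These numbers form its
\emph{value} in $\V_1$.
\item Every increment of the value of a node of level $1$ is the value of one of
its siblings of level $1$.
\item Every non-root node of level $2$ has between $1$ and $k$ children of level
$1$ of each value in $\V_1$. These numbers form its \emph{value} in $\V_2$. Every
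increment of this value is the value of one of its siblings of level $2$.
\end{enumerate}

The higher levels are controlled by a game. A \emph{position} is a set of two
inner nodes of equal depth. A \emph{move} replaces each of them by one of its
inner children. Starting from $Z_0$, Eve and Adam move alternately, Eve first.
The play $Z_0,\dots,Z_e$ ends when $e=h-2$ or when no move is possible. A
position $Z_i$ is \emph{decisive} if it contains a node of level $1$, or consists
of two nodes of level $2$ with different values, or if $i\ge1$ and its nodes have
equal bits. Eve wins the play if both of the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item Both nodes of $Z_e$ have level $1$, and $e=h-2$ if $Z_0$ consists of
children of the root.
\item The first decisive position has an even index.
\end{enumerate}
The remaining two conditions are the following.
\begin{enumerate}[label=(A\arabic*),start=4]
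\item Eve has a winning strategy from every pair of distinct inner siblings.
\item Let $x$ be a high non-root node and $u$ an inner child of $x$. Then $x$ has
an inner sibling $y\ne x$ with the following property. Eve has a winning strategy
from $\{a,b\}$ whenever $a$ and $b$ are inner children of $x$ and $y$,
respectively, and either $a=u$ and their bits agree, or $a\ne u$ and their bits
differ.
\end{enumerate}

\begin{lem}\label{lem:models}
Some tree of height $h$ satisfies \textup{(A1)--(A5)}. In every tree which
satisfies them, the root has at least $v_{h-1}$ children.
\end{lem}

\begin{proof}
Call a tree satisfying (A1)--(A3) \emph{balanced} if all its nodes of level $1$
have depth $h-1$. In a balanced tree we say that an inner node of depth $h-i$ has
level $i$, which agrees with the definition for $i=1,2$. Every play in such a
tree descends to level $1$ and satisfies (W1).

We extend values to non-root nodes of level $i\ge3$. Suppose that all inner
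children of such a node have values, and that each element of $\V_{i-1}$ occurs
exactly once. Then the value of the node is the element of $\V_i$ which maps the
value of each inner child to its bit.

\step{Comparison}
Consider a position in a balanced tree whose nodes have level $i\ge2$ and have
values. We claim that the first player has a winning strategy if and only if the
values differ. For $i=2$, the first decisive position is $Z_0$ if the values
differ, and $Z_1$ otherwise. For $i\ge3$, the position $Z_0$ is not decisive, and
a move to two nodes with equal bits loses. After a move to two nodes with
different bits, the same game continues with the roles exchanged. By induction,
such a move wins exactly if the two nodes have equal values. Children with equal
values and different bits exist exactly if the values of their parents differ.

\step{Existence}
Give the root one child for each element of $\V_{h-1}$. Build the tree downwards
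so that every node has its prescribed value, attaching a leaf to a node of level
at least $2$ when its bit is to be $1$. The result satisfies (A1)--(A3) and is
balanced. Condition (A4) holds on level $1$ because $Z_0$ is decisive, and on
higher levels by the comparison claim. In (A5), take the sibling $y$ whose value
differs from that of $x$ just in the coordinate given by the value of $u$. Each
pair $a,b$ listed in (A5) then has different values.

\step{Size}
Let a tree satisfy (A1)--(A5). Suppose that some node has descendants of level
$1$ at different depths, and choose a deepest such node. It has two inner
children such that the nodes of level $1$ in each of the two limbs have a common
depth, and these two depths differ. No play from this pair satisfies (W1),
contrary to (A4). So all nodes of level $1$ have the same depth. By (A4) and (W1)
for two children of the root, the tree is balanced.

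For $h=2$ we are done by (A2). Otherwise we show, for $i=2,\dots,h-1$, that all
nodes of level $i$ have values, and that each node of level $i+1$ has exactly one
inner child of each value in $\V_i$. Values exist by (A3) or by the induction
hypothesis. Siblings have different values by (A4) and the comparison claim. For
$i=2$, all values occur by (A3). For $i\ge3$, take $x,u,y$ as in (A5). By the
comparison claim, children $a,b$ of equal value have different bits exactly when
$a=u$. So the values in a family of siblings are closed under flipping any one
coordinate, and all values occur. The case $i=h-1$ is the lemma.
\end{proof}

\subsection{Counting the quantifiers}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By Lemma~\ref{lem:models}, it suffices to express that some expansion by labels
$Y_1,\dots,Y_j$ satisfies (A1)--(A5). We first assume $\ell=k$.

\step{The lowest levels}
Bits, and the properties of being inner or of level $1$ or $2$, have fixed FO
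definitions. Any relation between the colours of two nodes is quantifier-free. To
say that all colours occur among the children of an inner node, fix a cyclic
order of the colours and say that with each colour the next one occurs.

Suppose that formulas $\alpha$ and $\beta$ define sets of sizes between $1$ and
$k$. Any relation between these sizes can be expressed with two copies of each
formula and $2k+2$ further quantifiers: guess two lists of $k$ nodes, check that
they enumerate the two sets, and inspect the equalities within the lists. That a
set has between $1$ and $k$ elements is expressed in the same way. Coordinates of
a value are addressed by quantifying over children. Applying this device first on
level $1$ and then on level $2$, we express (A1)--(A3) and equality of values on
these levels with $O(k)$ element quantifiers.

\step{The game}
Let $n=h-2$. We represent move $i$ by $X_i$, which is a set variable for $i\le p$
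and a pair of element variables for $p<i\le n$. Put $X_0=\{a,b\}$, a position,
and $X_{n+1}=\emptyset$. Let $Z_i$ be the set of inner nodes in $X_i$, and let
$e$ be the largest index such that $Z_0,\dots,Z_e$ is an initial part of a play.

For an inner node $z$, let $\iota(z)$ be the least $i$ with $z\in X_i$, or
$\infty$ if there is none. Every condition on $\iota(z)$ and $\iota(z')$ is
quantifier-free, and so are $z'\in X_{\iota(z)}$ and $z'\in X_{\iota(z)+1}$. For
$i\le e$ we have $Z_i=\{z:\iota(z)=i\}$, because these positions lie at different
depths. Consider the statement that each node of $Z_{\iota(z)}$ has exactly one
child in $Z_{\iota(z)+1}$, and that each node of the latter set has its parent in
the former. It needs $O(1)$ quantifiers, holds when $\iota(z)<e$, and fails when
$\iota(z)=e$. Hence $\iota(z)\le e$ and $\iota(z)=e$ are definable with $O(1)$
quantifiers.

Consequently, a formula $\omega$ with $O(k)$ element quantifiers can say the
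following. If the play has not ended at $Z_e$, then $e$ is odd, so that it was
Adam who failed to move legally. If it has ended, then (W1) and (W2) hold. Under
(A1)--(A3), Eve has a winning strategy from $\{a,b\}$ if and only if
$\exists X_1\forall X_2\cdots Q_nX_n\,\omega$ holds, with alternating quantifiers.

Conditions (A4) and (A5) can share this formula. Let $\gamma(x,u,y)$ say that if
$x,u$ are as in (A5), then $y\neq x$ is an inner sibling of $x$. Let
$\delta(x,u,y,a,b)$ say that $\{a,b\}$ is a pair listed in (A4), or a pair listed
in (A5) for these $x,u,y$. Both are fixed FO formulas. Our sentence is
\begin{equation}\label{eq:phi}
 \exists Y_1\cdots\exists Y_j\ \forall x\,\forall u\,\exists y\,\forall a\,\forall b\
 \exists X_1\forall X_2\cdots Q_nX_n\ \Theta,
\end{equation}
where $\Theta$ is the conjunction of (A1)--(A3), $\gamma$ and $\delta\to\omega$.
It has $j+p$ set quantifiers and $2(n-p)+O(k)$ element quantifiers.

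\step{The case $\ell>k$}
Now $\ell=2^{\lceil p/2\rceil}$. The game ignores the leaves in the sets $X_i$.
So membership in Eve's $\lceil p/2\rceil$ set variables $X_1,X_3,\dots$ can be
used to give each leaf a number in $\{1,\dots,\ell\}$. Call this numbering
\emph{proper} if, for each node of level $1$ and each colour, the children of
that colour are numbered bijectively by an initial segment. This takes $O(1)$
quantifiers to express, and we add it to $\Theta$.

A proper numbering certifies the upper bound in (A1). Moreover, the number of
children of a colour is then the largest number they carry, so two such counts
can be compared with $O(1)$ quantifiers. We use this comparison on level $1$ in
place of the lists. For a proper numbering, $\Theta$ has its intended meaning,
which does not depend on the numbering. Thus \eqref{eq:phi} implies (A1)--(A5)
for some $Y_1,\dots,Y_j$. Conversely, under (A1) a proper numbering exists, and
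Eve can play it on the leaves independently of her moves on the inner nodes.

\step{Three element quantifiers}
Let $k=2$ and $p=h-2$. Then $\Theta$ is built by $O(1)$ connectives and element
quantifiers from quantifier-free formulas with at most two element variables
each. For the formulas involving $\iota$, this is seen by distinguishing whether
$z$ and $z'$ belong to $\{a,b\}$. Replace the $O(1)$ element variables of
\eqref{eq:phi} by set variables restricted to singletons. This gives a prefix of
$j+p+O(1)$ set quantifiers, followed by a Boolean combination
$\beta(\eta_1,\dots,\eta_r)$. Here $r=O(1)$ and
$\eta_i=\exists x\exists z\,\theta_i(x,z)$, with $\theta_i$ quantifier-free.

Replace this combination by
$\exists\bar B\,\exists\bar W\,\forall\bar D\,\forall x\forall y\exists z\,\xi$,
where each tuple has $r$ set variables. The quantifier-free formula $\xi$ says
that $\beta(x\in B_1,\dots,x\in B_r)$ holds, and that for every $i$:
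\begin{itemize}
\item $x\in B_i$ if and only if $y\in B_i$, and $\theta_i(x,y)$ implies $x\in B_i$;
\item if $x\in B_i$ and $D_i$ is the only member of $\bar D$ containing $x$, then
$(x\in W_i\wedge\theta_i(x,z))\vee(x\notin W_i\wedge z\in W_i)$.
\end{itemize}
By the first item, $B_i$ is empty or full, and it is full if $\eta_i$ holds. If
$B_i$ is full, take $D_i$ full and the other members of $\bar D$ empty. The second
item shows that $W_i$ is nonempty, and then that $\eta_i$ holds. So the sets $B_i$
record the truth values of the $\eta_i$. Conversely, these sets $B_i$ and
$W_i=\{x:\exists z\,\theta_i(x,z)\}$ satisfy both items. The replacement is
therefore an equivalence.
\end{proof}

\subsection{Choice of parameters}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Take $c$ sufficiently large in terms of $c_0$. In Proposition~\ref{prop:low} we
have $v_{h-1}=\tow{h-2}(\ell^m\log k)$ for $h\ge3$, and for all $h\ge2$
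\begin{equation}\label{eq:v}
 v_{h-1}\ge\tow{h-2}(\ell^m)=\tow h(t+j+\log\log\ell).
\end{equation}
A kernel of a model is again a model, so it suffices to choose $k,p,j$ within the
available numbers of quantifiers.

\textbf{b)} Take $p=0$, $j=s$ and $k=\lfloor(q-2h)/c_0\rfloor$. Then $\ell=k$ and
$k\ge\max(2,q/(6c_0))$, which gives $k^M\log k\ge(q/c)^M\log q$. The last
sentence of b) follows by taking logarithms twice in the arguments of
$\tow{h-2}$.

\textbf{c)} We distinguish three cases.
\begin{itemize}
\item If $q\ge2h+2c_0$, choose $p,j,k$ as in b).
\item If $2c_0\le q<2h+2c_0$, take $k=2$,
$p=\max(0,\,h-2-\lfloor q/2\rfloor+c_0)$ and $j=s-p$.
\item If $3\le q<2c_0$, take $k=2$, $p=h-2$ and $j=s-p-c_0$, and use the sentence
with three element quantifiers.
\end{itemize}
In each case $j\ge0$, because $h\le\lambda-c$. Also $|p-d|=O(1)$ and
$j\ge s-d-O(1)$. With $q^*=\max(2,q-2h)$, we have $d+\log q^*=O(\log\ell)$. So
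\eqref{eq:v} gives
\[
 K\ge\tow h\big(t+s-d+\log(d+\log q^*)-O(1)\big).
\]
It remains to bound the ratio $(d+\log q)/(d+\log q^*)$. If $q\ge2h+\sqrt h$,
then $q\le q^*+2(q^*)^2$, and the ratio is $O(1)$. If $q\le2h-\sqrt h$, then
$d\ge(\sqrt h-1)/2$, so $\log q=O(d+1)$, and the ratio is again $O(1)$. Otherwise
$q\le3h$, and the ratio is at most $\log3h$.

\textbf{d)} Use the sentence from c) for the height $\lambda-c$. By \eqref{eq:v},
the root of each of its tree models has at least $\tow{\lambda-c}(t)$ children.
\end{proof}

\begin{rem}
For height $1$ and $q\ge3$ we have $(q-2)2^{t+s}<K(1,t,q,s)\le q2^{t+s}+1$. The
upper bound follows from Lemma~\ref{lem:red}. For the lower bound, guess $s$
labels and a node $r$, and say that for every node $x$ there are $q-2$ distinct
children of $r$ whose colour cyclically follows that of $x$.
\end{rem}

\section{Consequences for Algorithms and Types}\label{sec:cons}

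The model checking algorithm of \cite{GH} has parameter dependence
$\tow{h+1}(O(2^h|\phi|^2))$. Since labels not occurring in $\phi$ can be ignored,
the next bound improves this to $\tow{h+1}(O(|\phi|))$.

\begin{cor}
Let $h,q\ge2$. A sentence $\phi$ of rank $(q,s)$ can be evaluated on a
$t$-labelled tree of height at most $h$ in linear time plus
$\tow{h+1}(t+s+\log\log q+6)\cdot|\phi|^{O(1)}$.
\end{cor}

\begin{proof}
Exhaustive evaluation on the reduced kernel $T_0$ takes time
$2^{(q+s)|T_0|}|\phi|^{O(1)}$. By Lemma~\ref{lem:est}(ii) and \eqref{eq:prod},
$(q+s)|T_0|\le\tow{h-1}(48\cdot2^{t+s}\log q)$.
\end{proof}

Shrub-depth is defined by tree-models \cite{shrub}. A \emph{tree-model} of depth
$h$ of a graph is a coloured tree whose leaves all have depth $h$ and are the
vertices of the graph. The adjacency of two leaves must depend only on their
colours and their distance.

\begin{cor}
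Let $G$ have a tree-model of depth $h\ge2$ with $m$ colours. Then $G$ has an
induced subgraph on at most $\tow h(\log m+s+\log\log(q+2h)+6)$ vertices which
satisfies the same $\mathrm{MSO}_1$ sentences of rank $(q,s)$.
\end{cor}

\begin{proof}
Encode the colours by $\lceil\log m\rceil$ labels. Vertices and edges are defined
in the tree by FO formulas of quantifier rank at most $2h$. Apply
Theorem~\ref{thm:main}\,a) for rank $(q+2h,s)$. The reduction creates no new
leaves, so the kernel is a tree-model of an induced subgraph.
\end{proof}

Sankaran \cite{San} bounds the number of MSO types of trees of height $h$ by an
$(h+1)$-fold exponential in the quantifier rank. For a fixed number of labels,
the correct order is $h$-fold exponential.

\begin{cor}
Let $h\ge1$, $q\ge2$ and $\Lambda=2^t(s+\log q)$. The sentences of rank $(q,s)$
divide the $t$-labelled trees of height at most $h$ into at most
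$\tow h(9\Lambda)$ classes. If $q\ge2h$, there are at least $\tow h(\Lambda/2)$
classes.
\end{cor}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:red} and~\ref{lem:est}(i). For the
lower bound let $k=q-h$. For $r\le k2^s$, a formula of rank $(k,s)$ says that $x$
has at least $r$ children of a given colour: cut them into $2^s$ cells by $s$
sets, and count up to $k$ in each cell. This gives
$(k2^s+1)^{2^t}\ge2^{\Lambda/2}$ mutually exclusive properties of the tree below
$x$, each realized in height at most $1$. From $N$ such properties, one more
nested element quantifier yields $2^N$, by specifying which of them occur among
the children. Do this $h-1$ times, and use the last quantifier to select the
root.
\end{proof}

\section{Conclusions}

For each fixed height $h\ge2$, Theorem~\ref{thm:main} determines the top of the
tower up to an additive constant, for all $t$ and all but finitely many pairs
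$(q,s)$ with $q\ge3$. The constant does not depend on $h$ unless
$|q-2h|<\sqrt h$. We have not removed the loss of $\log\log h$ in that window.

Two other cases remain open. We have no matching lower bound for $q=2$. When $h$
exceeds $s+q/2-O(1)$, our bounds on the number of children in a kernel differ by
$O(\log^*(q+s))$ levels of the tower. It would also be interesting to find the
right constant in place of $1/c$ and $144$ in Theorem~\ref{thm:main}\,b).

\end{document}
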